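\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\B}{\mathcal B}
\newcommand{\Sw}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Removability and rectifiability in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We prove that a set of finite $n$-dimensional Hausdorff measure in a doubling metric space
is purely $n$-unrectifiable if and only if it is removable for one of the kernels
\[ \frac{\sigma(x,y)-\sigma(y,x)}{d(x,y)^{n+1}}, \]
where $\sigma\le d$ is an asymmetric distance. No density assumption is made, and for $n=1$
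the kernels $(f(x)-f(y))/d(x,y)^2$ with $f$ Lipschitz suffice. This is a metric form, in every
dimension, of David's theorem on Vitushkin's conjecture. Without doubling it fails for all
real antisymmetric Calder\'on--Zygmund kernels, already in Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $(X,d)$ is a complete separable metric space and $n$ is a positive integer.
Let $\Sigma$ be the set of all functions $\sigma:X^2\to[0,\infty[$ such that
\[ \sigma(x,y)\le d(x,y)\quad\text{and}\quad \sigma(x,z)\le\sigma(x,y)+\sigma(y,z) \]
for all $x,y,z\in X$. This set is convex and closed under suprema. Its elements need not be
symmetric, and we put
\[ k_\sigma(x,y)=\frac{\sigma(x,y)-\sigma(y,x)}{d(x,y)^{n+1}}. \]
If $f:X\to\R$ is $1$-Lipschitz, then $\sigma(x,y)=(f(x)-f(y))_+$ gives the \emph{commutator kernel}
\[ k^f(x,y)=\frac{f(x)-f(y)}{d(x,y)^{n+1}}. \]
In a Euclidean space every smooth odd convolution kernel $\kappa$, homogeneous of degree $-n$,
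is a multiple of some $k_\sigma$: take $\sigma(x,y)=p(x-y)$ with
$p(v)=|v|/2+c|v|^{n+1}\kappa(v)$ and $c$ small.

By a \emph{kernel} we mean a real function $k$, defined off the diagonal of $X^2$, such that
$k(x,y)=-k(y,x)$ and, for some constant $C$,
\[ |k(x,y)|\le \frac{C}{d(x,y)^n},\qquad
   |k(x,y)-k(x',y)|\le \frac{Cd(x,x')}{d(x,y)^{n+1}}\quad\text{if } 2d(x,x')\le d(x,y). \]
Each $k_\sigma$ is a kernel, with $C$ depending only on $n$. Measures are Borel, and signed
measures are finite. Given a kernel $k$ and a signed measure $\nu$, we write
\[ T_\eps\nu(x)=\int_{d(x,y)>\eps}k(x,y)\,d\nu(y),\qquad T_*\nu(x)=\sup_{\eps>0}|T_\eps\nu(x)|. \]
Let $\Hn$ be the $n$-dimensional Hausdorff measure, without a normalizing factor.
A Borel set $E\subset X$ is \emph{removable} for $k$ if there is no signed measure $\nu\ne0$
such that $\nu\ll\Hn|_E$ and $T_*\nu$ is bounded on $X$. For a compact set of finite length in $\C$,
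the Cauchy kernel and complex $\nu$, this is removability for bounded analytic functions
(see \cite{To14}).

The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $aB(x,r)=B(x,ar)$.
A set is \emph{rectifiable} if countably many Lipschitz images of subsets of $\R^n$ cover
$\Hn$-almost all of it, and \emph{purely unrectifiable} if its rectifiable subsets are $\Hn$-null.
A Borel set $E$ of $\sigma$-finite measure is the disjoint union of a rectifiable Borel set $E_r$ and a
purely unrectifiable Borel set $E_u$. We call $E$ \emph{countably doubling} if $\Hn$-almost all of it is
covered by countably many sets which are doubling metric spaces. This is the case for all subsets of
doubling spaces, for rectifiable sets, and for sets of finite measure with positive lower density.

Our main result is the following.

\begin{theorem}
\label{thm1}
  Let $E\subset X$ be a countably doubling Borel set of $\sigma$-finite $\Hn$ measure.
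  Then $E$ is purely unrectifiable if and only if it is removable for $k_\sigma$ for some $\sigma\in\Sigma$.
  If $n=1$, this happens if and only if $E$ is removable for some commutator kernel.
\end{theorem}

We also prove a pointwise version, in which one kernel separates $E_r$ from $E_u$ for all
measures at once.

\begin{theorem}
\label{thm2}
  Let $E$ be as in Theorem~\ref{thm1}.
  \begin{itemize}
    \item[\rm(i)] For every kernel $k_\sigma$ and every signed measure $\nu$ on $X$, a finite limit
    $\lim_{\eps\to0}T_\eps\nu(x)$ exists for $\Hn$-almost all $x\in E_r$.
    \item[\rm(ii)] There is a kernel $k_\sigma$ with the following property. If $\nu$ is any signed measure
    on $X$ and $b$ is the density of its absolutely continuous part with respect to $\Hn|_E$, then
    $T_*\nu(x)=\infty$ for $\Hn$-almost all $x\in E_u$ with $b(x)\neq0$.
  \end{itemize}
  If $n=1$, the kernel in {\rm(ii)} can be taken to be a commutator kernel. For all $n$, the function
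  $\sigma$ can be chosen so that, for every $\sigma'\in\Sigma$, the kernel of $(1-t)\sigma'+t\sigma$ has the
  property in {\rm(ii)} for all but countably many $t\in[0,1]$.
\end{theorem}

The next theorem shows that the doubling hypothesis cannot be dropped, however the class of kernels is
enlarged, and that commutator kernels are not enough in all dimensions.

\begin{theorem}
\label{thm3}
  {\rm(i)} For every $n$ there is a compact purely unrectifiable set $E\subset\ell^2$ with
  $0<\Hn(E)<\infty$ which is not removable for any kernel $k$ on $\ell^2$. Moreover, for every kernel $k$ the
  integral operator defined by $|k|$ is bounded on $L^2(\Hn|_E)$.

  {\rm(ii)} Let $n=4$ and let $\He$ be the first Heisenberg group with the Kor\'anyi metric, which is
  doubling and purely unrectifiable. No Borel set $E\subset\He$ with $\mathcal H^4(E)>0$ is removable for a
  commutator kernel.
\end{theorem}

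David \cite{Da} proved that a compact plane set of finite length is removable for bounded analytic
functions if and only if it is purely unrectifiable. The ``only if'' part rests on Calder\'on's
theorem \cite{Ca}, and the Ahlfors regular case is due to Mattila, Melnikov and Verdera \cite{MMV}.
David's proof has an analytic half, which produces a subset of finite Menger curvature, and a geometric half
\cite{Le}, which shows that such a subset is rectifiable. Hahlomaa \cite{Ha} extended the geometric half to
all metric spaces. The present work started from the question of whether the conclusion on removability
extends too.

For $n=1$ the commutator kernels are tied to curvature in any metric space. Embed a noncollinear triple
$z_1,z_2,z_3\in X$ isometrically in the plane, let $c$ be its Menger curvature, and let $\nabla f$ be the
gradient of the affine function which agrees with $f$ on the triple. The planar identity of Melnikov
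\cite{Me}, applied to one real component of the Cauchy kernel, gives
\[ \sum_{\text{cyclic}}k^f(z_1,z_2)\,k^f(z_1,z_3)=\tfrac14c^2|\nabla f|^2. \]
We shall not use this formula, but it explains Theorem~\ref{thm3}~(i). The set there has infinite curvature
by \cite{Ha}, while concentration of measure makes every Lipschitz function almost constant on most triples.

In Euclidean spaces, David and Semmes \cite{DS} characterized uniform rectifiability of Ahlfors regular sets
by the boundedness of all odd singular integrals. Rectifiability was characterized by principal values of the
Riesz transform in \cite{MP} and, without a lower density assumption, in \cite{To08}. David's theorem was
extended to codimension one in \cite{NTV}. In the other codimensions a converse for the Riesz transform on
Ahlfors regular sets is announced in \cite{Op}. Purely unrectifiable sets on which particular kernels are
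bounded are constructed in \cite{JN2,MaPr}. Outside Euclidean spaces there are results on regular curves in
the Heisenberg group \cite{CL,FO,CLZ} and on smoother curves in dual Banach spaces \cite{Zi}. The
characterizations of rectifiability in metric spaces in \cite{Ha,Ba20,BW}, and of uniform rectifiability in
\cite{BHS}, are geometric. We know of no earlier removability theorem for sets of finite measure in general
doubling spaces, even for $n=1$.

The kernel in Theorem~\ref{thm1} depends on the set, as the Lipschitz maps do in Bate's metric version
\cite{Ba20} of the Besicovitch--Federer theorem. Our results therefore say nothing about a prescribed kernel, and
they do not contain those of \cite{Da,NTV}. We do not know whether commutator kernels suffice for $n=2,3$.
For $n\ge2$ we use two theorems on Alberti representations from \cite{BW,BES}, stated in
Section~\ref{secprel}. They are not needed for $n=1$.

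The theorems will be reduced to two propositions. Call a compact set $K$ \emph{upper regular} if
$\mu=\Hn|_K$ satisfies $\mu(B(x,r))\le C_0r^n$ for some $C_0$ and all $x\in X$, $r>0$. Summing over annuli
we then get
\begin{equation}
\label{annuli}
  \int_{B(x,r)}d(x,y)^{1-n}\,d\mu(y)\le Cr,\qquad \int_{X\setminus B(x,r)}d(x,y)^{-n-1}\,d\mu(y)\le C/r.
\end{equation}
Hence for a kernel $k$ and a Lipschitz function $\psi$ the integral
\[ \langle k,\psi\rangle_K=\frac12\iint k(x,y)(\psi(x)-\psi(y))\,d\mu(x)\,d\mu(y) \]
converges absolutely. A \emph{test function} for $B(z,r)$ is a $(1/r)$-Lipschitz function
$\psi:X\to[-1,1]$ which vanishes outside $B(z,r)$ and has $\int\psi\,d\mu=0$. Set
\[ \omega_K(k,x)=\lim_{s\to0}\,\sup\left\{\,r^{-n}|\langle k,\psi\rangle_K|\,:\,
   \text{$\psi$ is a test function for $B(z,r)$, $d(z,x)<r<s$}\,\right\}. \]
This is subadditive and absolutely homogeneous in $k$. It is Borel in $x$, since for each $s$ the supremum is
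lower semicontinuous.

\begin{proposition}
\label{propu}
  Let $K_0\subset X$ be compact, doubling and purely unrectifiable, with $0<\Hn(K_0)<\infty$.
  Then there are an upper regular set $K\subset K_0$ and $\sigma\in\Sigma$ such that $\omega_K(k_\sigma,\cdot)>0$
  on a subset of $K$ of positive measure. If $n=1$, then $k_\sigma$ can be taken to be a commutator kernel.
\end{proposition}

\begin{proposition}
\label{propr}
  Let $K\subset X$ be compact and bi-Lipschitz equivalent to a subset of $\R^n$, with $\Hn(K)>0$, and let
  $k=k_\sigma$ with $\sigma\in\Sigma$. Then $K$ is not removable for $k$, and for every signed measure $\nu$ on
  $X$ a finite limit $\lim_{\eps\to0}T_\eps\nu(x)$ exists for $\Hn$-almost all $x\in K$.
\end{proposition}

The idea of Proposition~\ref{propu} is that the curves in a purely unrectifiable set run in at most $n-1$
directions, while the mass of a ball of high density needs $n$ directions. Such a ball therefore contains many
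pairs of points which lie across the curves. On these pairs $\sigma$ can be made asymmetric without using up any
room at smaller scales, and so this can be done infinitely often.

We need the following density theorems \cite[2.10.19]{Fe}. Let $\lambda$ be a finite measure and $G$ a Borel set.
\begin{itemize}
  \item[(D1)] $\sup_{r>0}r^{-n}\lambda(B(x,r))<\infty$ for $\Hn$-almost all $x$.
  \item[(D2)] $\lambda(B(x,r)\setminus G)=o(r^n)$ as $r\to0$ for $\Hn$-almost all $x\in G$.
  \item[(D3)] If $\Hn(G)<\infty$, then $\limsup_{r\to0}r^{-n}\Hn(G\cap B(x,r))\ge1$ for $\Hn$-almost all $x\in G$.
\end{itemize}
Suppose also that $|\nu|(B(x',r))\le Mr^n$ for all $r$, and that $t>0$ and $d(x,x')\le t$. Using the size of $k$
in $B(x',3t)$ and its smoothness outside, we obtain
\begin{equation}
\label{move}
  |T_t\nu(x)-T_t\nu(x')|+\int_{t/2<d(x,y)\le t}|k(x,y)|\,d|\nu|(y)\le CM.
\end{equation}
In particular, if $\nu$ is carried by a compact set $G$ and has this growth at every $x'\in G$, then
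\begin{equation}
\label{maxpr}
  \sup_XT_*\nu\le\sup_GT_*\nu+CM.
\end{equation}

The next lemma shows that no choice of $\nu$ can repair the positivity of $\omega_K$. It plays the role that the
$T(b)$ theorem has in \cite{Da}. The suppression of the kernel is borrowed from \cite{NTrV}, and the use of
test functions of mean zero from the theory of reflectionless measures \cite{JN1}.

\begin{lemma}
\label{lemain}
  Let $k$ be a kernel, $K$ an upper regular set and $\nu$ a signed measure. Let $b$ be the density of the
  absolutely continuous part of $\nu$ with respect to $\mu=\Hn|_K$. Then $\omega_K(k,x)=0$ for $\mu$-almost all $x$
  such that $b(x)\ne0$ and $T_*\nu(x)<\infty$.
\end{lemma}

\begin{proof}
By (D1), almost all of these points are covered by countably many compact sets $G\subset K$ such that $b\ne0$ on $G$,
$\nu|_G=b\mu|_G$, and for some $M$
\[ T_*\nu(x)\le M,\qquad |\nu|(B(x,r))\le Mr^n\qquad\text{for all $x\in G$, $r>0$.} \]
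Fix such a set, and allow constants to depend on $M$. Put $\Delta(x)=d(x,G)$. For $\eps\ge0$ let
$k_\eps(x,y)=k(x,y)$ if $d(x,y)>\eps+\min\{\Delta(x),\Delta(y)\}$, and $k_\eps(x,y)=0$ otherwise.
This function is antisymmetric. With $t=\eps+\Delta(x)$, it equals $k(x,y)$ when $d(x,y)>t$ and vanishes when
$d(x,y)\le t/2$. Applying \eqref{move} with a point $x'\in G$ nearest to $x$, we see that the functions
$u_\eps(x)=\int k_\eps(x,y)\,d\nu(y)$, $\eps>0$, are uniformly bounded on $X$. Since
$|\nu|(B(x,s))\le M(3s)^n$ for $s\ge\Delta(x)/2$, we also have
\begin{equation}
\label{local}
  \int_{B(x,R)}|k_0(x,y)|\,d(x,y)\,d(|\nu|+\mu)(y)\le CR\qquad\text{for all $x\in X$, $R>0$.}
\end{equation}
Let the bounded Borel function $u$ be a weak$^*$ limit in $L^\infty(|\nu|)$ of $u_\eps$ along a sequence $\eps\to0$.
By antisymmetry and dominated convergence, every bounded Lipschitz function $\psi$ satisfies
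\begin{equation}
\label{weak}
  \int u\psi\,d\nu=\frac12\iint k_0(x,y)(\psi(x)-\psi(y))\,d\nu(x)\,d\nu(y).
\end{equation}

By Lusin's theorem and (D2), $\mu$-almost every $x_0\in G$ has the following properties, where
$b_0=b(x_0)$ and $\lambda=\nu-b_0\mu$:
\begin{equation}
\label{leb}
  |\lambda|(B(x_0,r))+\mu(B(x_0,r)\setminus G)+\int_{B(x_0,r)}|u-u(x_0)|\,d|\nu|=o(r^n).
\end{equation}
Fix such a point. Let $\psi$ be a test function for a ball $B(z,r)$ with $d(z,x_0)<r$, and write $B=B(x_0,2r)$.
All estimates below are uniform in $\psi$. For a signed measure $m$ and $h\in\{k,k_0\}$ set
\begin{align*}
  Q(h,m)={}&\frac12\int_{4B}\int_{4B}h(x,y)(\psi(x)-\psi(y))\,dm(y)\,dm(x)\\
  &+\int_B\int_{X\setminus4B}(k(x,y)-k(x_0,y))\psi(x)\,dm(y)\,dm(x).
\end{align*}
We have $k_0=k$ on $B\times(X\setminus4B)$ and $\int\psi\,d\mu=0$. Hence \eqref{weak} gives
\[ \int u\psi\,d\nu=Q(k_0,\nu)+T_{8r}\nu(x_0)\int\psi\,d\nu,\qquad\text{while}\qquad
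   \langle k,\psi\rangle_K=Q(k,\mu). \]
By \eqref{leb}, both $\int\psi\,d\nu=\int\psi\,d\lambda$ and $\int u\psi\,d\nu$ are $o(r^n)$.
As $T_*\nu(x_0)\le M$, it follows that $Q(k_0,\nu)=o(r^n)$.

Now $\nu\times\nu-b_0^2\,\mu\times\mu=\lambda\times\nu+b_0\,\mu\times\lambda$. By \eqref{local}, the smoothness of
$k$ and \eqref{leb},
\[ |Q(k_0,\nu)-b_0^2Q(k_0,\mu)|\le C|\lambda|(4B)+Cr^{n+1}\int_{X\setminus4B}\frac{d|\lambda|(y)}{d(x_0,y)^{n+1}}=o(r^n), \]
where $C$ may depend on $b_0$. Finally $k_0(x,y)=k(x,y)$ if $x\in G$, so that \eqref{annuli} gives
$|Q(k_0,\mu)-Q(k,\mu)|\le C\mu(4B\setminus G)=o(r^n)$. Since $b_0\ne0$, we conclude that
$\langle k,\psi\rangle_K=o(r^n)$.
\end{proof}

Assuming the two propositions, we can now prove the first two theorems.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Almost all of $E_r$ is covered by countably many compact subsets which are bi-Lipschitz equivalent to subsets of $\R^n$
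\cite[Lemma 4]{Ki}. Thus Proposition~\ref{propr} gives Theorem~\ref{thm2}~(i). It also shows that $E$ is not
removable for any $k_\sigma$ if $\Hn(E_r)>0$.

Every Borel subset of $E_u$ of positive measure contains a set $K_0$ as in Proposition~\ref{propu}. By exhaustion we
find upper regular sets $K_i\subset E_u$ and $\sigma_i\in\Sigma$, $i\ge1$, such that the sets
\[ A_i=\{\,x\in K_i\,:\,\omega_{K_i}(k_{\sigma_i},x)>0\,\} \]
cover almost all of $E_u$. Let $\sigma=\sum_it_i\sigma_i$, where the $t_i$ are independent and uniformly distributed in
$[0,2^{-i}]$. Then $\sigma\in\Sigma$ and $k_\sigma=\sum_it_ik_{\sigma_i}$. This is a commutator kernel if each
$k_{\sigma_i}$ is one. The function $\omega_{K_i}(k_\sigma,x)$ is jointly Borel in $x$ and the parameters, again by lower
semicontinuity. If $x\in A_i$ and the $t_j$, $j\ne i$, are fixed, then by subadditivity it vanishes for at most one value
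of $t_i$. By Fubini's theorem we can therefore choose the parameters so that
$\omega_{K_i}(k_\sigma,\cdot)>0$ almost everywhere on $A_i$ for every $i$. Lemma~\ref{lemain} now gives
Theorem~\ref{thm2}~(ii), and this gives the remaining implication of Theorem~\ref{thm1}.

Let $\sigma'\in\Sigma$. If $\omega_{K_i}((1-t)k_{\sigma'}+tk_\sigma,x)=0$ for two values of $t$, then
$\omega_{K_i}(k_\sigma,x)=0$. So for different $t$ the zero sets of this function in $A_i$ are essentially disjoint,
and only countably many of them have positive measure. This proves the last claim of Theorem~\ref{thm2}.
\end{proof}

Since rectifiable sets are countably doubling, we get a characterization which holds in every complete separable
metric space. Here $T_*$ is applied to $\Hn|_E$.

\begin{corollary}
  A Borel set $E\subset X$ with $\Hn(E)<\infty$ is rectifiable if and only if it is countably doubling and,
  for every kernel $k_\sigma$, the function $T_*(\Hn|_E)$ is finite almost everywhere on $E$.
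\end{corollary}

\section{Preliminaries of the proof of Proposition~\ref{propu}}
\label{secprel}

A \emph{fragment} is a bi-Lipschitz map $\gamma$ from a compact subset of $\R$ into a metric space. We write $|\gamma'|$ for
the metric derivative of a Lipschitz map. An \emph{Alberti representation} of a measure $\mu$ is a decomposition
$\mu=\int\mu_\gamma\,dP(\gamma)$, where $P$ is a probability measure on fragments and $\mu_\gamma$ is absolutely continuous
with respect to length on $\gamma$. A family of $m$ representations is \emph{independent}, with respect to a Lipschitz map
$\varphi$ into $\R^m$, if there are linearly independent cones $C_1,\dots,C_m\subset\R^m$ such that
$(\varphi\circ\gamma)'\in C_i\setminus\{0\}$ almost everywhere along almost every fragment of the $i$th representation.
A subfamily of an independent family is independent with respect to a projection of $\varphi$; see
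\cite[Section 2.1]{Ba20}. We use the following two results.
\begin{itemize}
  \item[(A)] (Bate and Weigt \cite[Theorem 1.1]{BW}.) Let $U$ be a Borel subset of a complete metric space with
  $\Hn(U)<\infty$. If $\Hn|_U$ has $n$ independent Alberti representations, then $U$ is rectifiable.
  \item[(B)] (Bate, Eriksson-Bique and Soultanis \cite[Theorem 1.2]{BES}.) Let $\mu$ be a finite measure on a complete
  separable metric space, let $\mu(U)>0$ and $m\ge0$. Suppose that $\mu|_U$ has $m$ Alberti representations which are independent
  with respect to $\varphi$, and that no subset of $U$ of positive measure has more than $m$ independent representations.
  Then there are norms $|\cdot|_x$ on $(\R^m)^*$, depending measurably on $x\in U$, with the following property. For every
  $1$-Lipschitz function $u$ there are a null set $N$ and functionals $d_xu$, with $|d_xu|_x\le1$ for $x\in U\setminus N$, such that
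  \[ (u\circ\gamma)'(t)=d_{\gamma(t)}u\bigl((\varphi\circ\gamma)'(t)\bigr) \]
  for almost all $t$, whenever $\gamma$ is a fragment in $U\setminus N$.
\end{itemize}
In this section and the next, $\R^m$ carries the maximum norm.

\begin{lemma}
\label{lechart}
  Let $K_0$ be as in Proposition~\ref{propu}. There are an upper regular set $K\subset K_0$ of positive measure, an integer
  $0\le m\le n-1$, a $1$-Lipschitz map $F:K\to\R^m$ and $\delta\in\,]0,1]$ such that
  \begin{equation}
  \label{speed}
    |(F\circ\gamma)'|\ge\delta|\gamma'|\quad\text{almost everywhere}
  \end{equation}
  for every Lipschitz map $\gamma$ from a compact subset of $\R$ into $K$.
\end{lemma}

\begin{proof}
By (D1), every subset of $K_0$ of positive measure has an upper regular subset of positive measure, so we may disregard this
requirement. It is enough to prove \eqref{speed} for fragments, because almost all of the set $\{|\gamma'|>0\}$ is covered by
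countably many compact sets on which $\gamma$ is bi-Lipschitz \cite[Lemma 4]{Ki}. If $n=1$, every fragment in $K_0$ has a null domain,
and we take $m=0$ and $\delta=1$.

In general, let $m$ be the largest number of independent Alberti representations of $\Hn|_U$, where $U$ ranges over the Borel
subsets of $K_0$ of positive measure. By (A), $m\le n-1$. Choose $U$ and a $1$-Lipschitz $\varphi$ realizing $m$, and apply (B) to the
functions $u_i=d(\cdot,z_i)$, where $(z_i)$ is dense in $K_0$. Choose a compact set $K\subset U$ of positive measure which avoids
all the resulting null sets, and $\delta\in\,]0,1]$, such that $\delta|\xi(v)|\le|\xi|_x|v|$ for all $x\in K$, $\xi\in(\R^m)^*$ and
$v\in\R^m$. For a fragment $\gamma$ in $K$ we then have, almost everywhere,
\[ \delta|\gamma'|=\delta\sup_i|(u_i\circ\gamma)'|\le|(\varphi\circ\gamma)'|. \]
So $F=\varphi|_K$ will do.
\end{proof}

From now on $K$, $m$, $F$ and $\delta$ are fixed, $\mu=\Hn|_K$, and $C_0$ is the constant of upper regularity.
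For $\lambda\in\,]0,1[$, $\eta>0$ and $y,z\in K$ put
\[ c_\eta(y,z)=\begin{cases}
     \max\{|F(y)-F(z)|,\lambda d(y,z)\} & \text{if $d(y,z)\le\eta$,}\\
     d(y,z) & \text{otherwise.}
   \end{cases} \]
Let $d_\eta(y,z)$ be the infimum of the \emph{costs} $\sum_ic_\eta(z_{i-1},z_i)$ of all finite chains in $K$ from $y$ to $z$.
This is a metric with $\lambda d\le d_\eta\le c_\eta\le d$. The next lemma is a version of the construction of functions with
small local slope in \cite{Ba15,Sch,Ba20}.

\begin{lemma}
\label{lechain}
  For every $\lambda\in\,]0,1[$ and $\alpha>0$ there is $\eta>0$ such that $d_\eta\ge\delta d/2-\alpha$ on $K^2$.
\end{lemma}

\begin{proof}
Otherwise there are $\eta_i\to0$ and chains from $p_i$ to $q_i$ with costs $c_i<\delta d(p_i,q_i)/2-\alpha$.
Embed $K$ isometrically in $\ell^\infty$ so that $F$ gives the first $m$ coordinates. Join the consecutive points of the $i$th
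chain by segments, and let $\gamma_i:[0,1]\to\ell^\infty$ parametrize this polygon with constant speed. Its length is at most
$c_i/\lambda$, and it lies in the closed convex hull of $K$, which is compact. Passing to a subsequence, we may assume that
$c_i\to c$ and that $\gamma_i$ converges uniformly to a Lipschitz curve $\gamma$, from $p$ to $q$ say.

The length of $F\circ\gamma_i$ is at most $c_i$. So is the length of the part of $\gamma_i$ outside the closed $\eta_i$-neighbourhood of
$K$, since this part lies on steps whose cost equals their length. Let $S=\gamma^{-1}(K)$. By the lower semicontinuity of length
and \eqref{speed},
\[ \delta\int_S|\gamma'|\le\int_0^1|(F\circ\gamma)'|\le c,\qquad \int_{[0,1]\setminus S}|\gamma'|\le c. \]
For the last inequality one exhausts $[0,1]\setminus S$ by finite unions of compact intervals. Thus
$d(p,q)\le2c/\delta\le d(p,q)-2\alpha/\delta$, which is absurd.
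\end{proof}

\section{Construction of $\sigma$}

Fix $\theta>0$ so small that
\begin{equation}
\label{theta}
  10\theta\le\delta\quad\text{and}\quad C_0(10\theta/\delta)^n\le\tfrac14(\theta/4)^{n-1}.
\end{equation}
We call a ball $B=B(x,r)$ \emph{heavy} if $x\in K$ and $\mu(B)\ge r^n/2$. The constants $c_1$, $c_2$, $c_3$ and $A$ below depend only
on $n$, $K$, $\delta$ and $\theta$.

\begin{lemma}
\label{lebump}
  There is $c_1>0$ with the following property. For every heavy ball $B=B(x,r)$ and every $\lambda\in\,]0,1[$ there are
  $\eta>0$, Borel sets $V_1,V_2\subset K\cap B$ and a $1$-Lipschitz function $g:X\to[0,r]$, vanishing outside $3B$, such that
  \begin{itemize}
    \item[\rm(i)] $\mu(V_1),\mu(V_2)\ge c_1r^n$, and $|F(y)-F(z)|\le\theta r$ for $y,z\in V_1\cup V_2$,
    \item[\rm(ii)] $g\ge3\theta r$ on $V_1$ and $g=0$ on $V_2$,
    \item[\rm(iii)] $|g(y)-g(z)|\le\max\{|F(y)-F(z)|,\lambda d(y,z)\}$ whenever $y,z\in K$ and $d(y,z)\le\eta$.
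  \end{itemize}
\end{lemma}

\begin{proof}
The set $F(K\cap B)$ is covered by at most $(4/\theta)^{n-1}$ cubes of side $\theta r$. The preimage $V\subset K\cap B$ of one of
them has $\mu(V)\ge\frac12(\theta/4)^{n-1}r^n$. Since $K$ is doubling, $V$ is covered by a bounded number of balls of radius
$\theta r$ with centers in $V$. Let $B(p,\theta r)$ be the one containing the largest part of $V$, and set
\[ V_1=V\cap B(p,\theta r),\qquad V_2=V\setminus B(p,10\theta r/\delta). \]
By \eqref{theta} we have $\mu(V_2)\ge\mu(V)/2$, so (i) holds. Take $\eta$ from Lemma~\ref{lechain} with $\alpha=\theta r$, and put
$g(y)=(4\theta r-d_\eta(p,y))_+$ for $y\in K$. This function is $1$-Lipschitz and satisfies (iii). It is at least $3\theta r$ on $V_1$,
and it vanishes outside $B(p,10\theta r/\delta)\subset2B$. Extend it to $X$ by $g(y)=\sup_{z\in K}(g(z)-d(y,z))_+$.
\end{proof}

This is the only place where doubling is used.

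\begin{lemma}
\label{letest}
  There are $A\ge6$ and $c_2>0$ with the following property. If $B$, $V_1$, $V_2$ and $g$ are as in Lemma~\ref{lebump}, then there is a
  test function $\psi$ for $2AB$ such that
  \[ \iint\frac{\tau(y,z)(\psi(y)-\psi(z))}{d(y,z)^{n+1}}\,d\mu(y)\,d\mu(z)\ge c_2r^n \]
  for every Borel function $\tau$ with $0\le\tau(y,z)\le(g(y)-g(z))_+$ and $\tau\ge2\theta r$ on $V_1\times V_2$.
\end{lemma}

\begin{proof}
Let $\phi(y)=\min\{1,(2-d(x,y)/(Ar))_+\}$. Since $0\le g/r\le\phi$, there is $\beta\in[0,1]$ such that
$\psi=(g/r-\beta\phi)/(4A)$ has integral zero. This is a test function for $2AB$. The product $\tau(y,z)(g(y)-g(z))$ is nonnegative
everywhere, and at least $6\theta^2r^2$ on $V_1\times V_2$. Hence
\[ \frac1r\iint\frac{\tau(y,z)(g(y)-g(z))}{d(y,z)^{n+1}}\,d\mu(y)\,d\mu(z)\ge6\theta^2c_1^22^{-n-1}r^n. \]
The product $\tau(y,z)(\phi(y)-\phi(z))$ vanishes unless $y\in3B$ and $z\notin AB$, and it is at most $r$ in absolute value.
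By \eqref{annuli} the corresponding integral is at most $Cr^n/A$ in absolute value. It remains to take $A$ large.
\end{proof}

We now choose inductively numbers $s_j\ge\eta_j>0$, with $s_1=1$ and
\begin{equation}
\label{scales}
  s_{j+1}\le\eta_j/4,
\end{equation}
finite families $\B_j$ of heavy balls, and kernels $k_j$. If $m\ge1$, then $k_j=k_{\sigma_j}$ for an increasing sequence
$\sigma_j\in\Sigma$ with $\sigma_0=0$. If $m=0$, as is always the case when $n=1$, then $k_j=k^{f_j}$ for Lipschitz functions $f_j$ with $f_0=0$.

Suppose that $s_j$ and $k_{j-1}$ have been chosen. By (D3), almost every point of $K$ is the center of a heavy ball of radius at
most $s_j$. The $5r$-covering lemma gives countably many such balls $B$ for which the balls $3B$ are disjoint and the balls $15B$ cover
almost all of $K$. As $\mu(15B)\le2\cdot15^nC_0\mu(B)$, a finite subfamily $\B_j$ satisfies
\[ \sum_{B\in\B_j}\mu(B)\ge2c_3,\qquad\text{where } c_3=\frac{\mu(K)}{8\cdot15^nC_0}. \]
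For $B\in\B_j$ let $r_B$ be its radius, and let $g_B$ and $\psi_B$ be given by Lemmas~\ref{lebump} and~\ref{letest} with
$\lambda=2^{-j}\theta$. Choose $\eta_j\le s_j$ so that Lemma~\ref{lebump}~(iii) holds with $\eta=\eta_j$ for all these balls.
For $\Sw\subset\B_j$ let $k_\Sw$ be the kernel associated with
\begin{align*}
  \sigma_\Sw(y,z)&=\max\Bigl\{\sigma_{j-1}(y,z),\ \max_{B\in\Sw}\,(g_B(y)-g_B(z))_+\Bigr\} && \text{if $m\ge1$,}\\
  f_\Sw&=f_{j-1}+\sum_{B\in\Sw}g_B && \text{if $m=0$.}
\end{align*}
The next kernel $k_j$ will be one of the kernels $k_\Sw$.

\begin{lemma}
\label{leswitch}
  If $\Sw\subset\B_j$ and $B\in\B_j\setminus\Sw$, then
  $\langle k_{\Sw\cup\{B\}}-k_\Sw,\psi_B\rangle_K\ge c_2r_B^n$.
\end{lemma}

\begin{proof}
Write $r=r_B$. The difference of the two kernels is $(\tau(y,z)-\t(z,y))/d(y,z)^{n+1}$, where
$\tau=\sigma_{\Sw\cup\{B\}}-\sigma_\Sw$ if $m\ge1$, and $\tau(y,z)=(g_B(y)-g_B(z))_+$ if $m=0$.
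So the left-hand side is the integral in Lemma~\ref{letest}. In both cases $0\le\tau(y,z)\le(g_B(y)-g_B(z))_+$, and we only have to
check that $\tau\ge2\theta r$ on $V_1\times V_2$. For $m=0$ this is clear.

Let $m\ge1$ and $(y,z)\in V_1\times V_2$. The other functions of generation $j$ vanish at $y$ and $z$. By \eqref{scales} we have
$d(y,z)\le2r\le\eta_i$ for all $i<j$. Parts (i) and (iii) of Lemma~\ref{lebump} therefore give
$|g_{B'}(y)-g_{B'}(z)|\le\theta r$ for every $B'\in\B_i$, $i<j$. Thus $\sigma_\Sw(y,z)\le\theta r$, whereas
$g_B(y)-g_B(z)\ge3\theta r$.
\end{proof}

Choose $\Sw$ uniformly at random among the subsets of $\B_j$. By Lemma~\ref{leswitch}, each $B\in\B_j$ satisfies
$|\langle k_\Sw,\psi_B\rangle_K|\ge c_2r_B^n/2$ with probability at least $1/2$. So we can fix $\Sw$, set $k_j=k_\Sw$ and
$\sigma_j=\sigma_\Sw$ or $f_j=f_\Sw$, and find $\B_j'\subset\B_j$ such that
\begin{equation}
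\label{good}
  \mu\Bigl(\bigcup_{B\in\B_j'}B\Bigr)\ge c_3,\qquad |\langle k_j,\psi_B\rangle_K|\ge c_2r_B^n/2\quad\text{for all $B\in\B_j'$.}
\end{equation}
Finally, choose $s_{j+1}$ satisfying \eqref{scales} and so small that
\begin{equation}
\label{keep}
  \iint\frac{\min\{6d(y,z),2s_{j+1}\}}{d(y,z)^{n+1}}\,|\psi_B(y)-\psi_B(z)|\,d\mu(y)\,d\mu(z)\le c_2r_B^n/2
\end{equation}
for all $B\in\B_j$. This is possible by \eqref{annuli} and dominated convergence. The induction is complete.

\begin{proof}[Proof of Proposition~\ref{propu}]
If $m\ge1$, let $\sigma=\sup_j\sigma_j\in\Sigma$ and $k=k_\sigma$. Then $0\le\sigma-\sigma_j\le s_{j+1}$.

If $m=0$, let $G_j=f_j-f_{j-1}$. Since the functions $g_B$, $B\in\B_j$, are nonnegative and have disjoint supports, $G_j$ is the maximum of
some of them. So $G_j$ is $1$-Lipschitz, $0\le G_j\le s_j$, and $|G_j(y)-G_j(z)|\le2^{-j}d(y,z)$ for $y,z\in K$ with $d(y,z)\le\eta_j$.
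Given distinct $y,z\in K$, let $J$ be the first index with $\eta_J<d(y,z)$. By \eqref{scales},
\[ \sum_j|G_j(y)-G_j(z)|\le\sum_{j<J}2^{-j}d(y,z)+d(y,z)+\sum_{j>J}s_j\le3d(y,z). \]
Thus the $f_j$ and $f=\sum_jG_j$ are $3$-Lipschitz on $K$, and $0\le f-f_j\le2s_{j+1}$ there. Extend $f|_K$ to a $3$-Lipschitz function
on $X$, and let $k=k^f$. Then $k/3$ is a commutator kernel.

In both cases $|k-k_j|\le\min\{6d,2s_{j+1}\}\,d^{-n-1}$ on $K^2$. Hence \eqref{good} and \eqref{keep} give
$|\langle k,\psi_B\rangle_K|\ge c_2r_B^n/4$ for all $j$ and all $B\in\B_j'$. The points of $K$ which belong to a ball of $\B_j'$ for
infinitely many $j$ form a set of measure at least $c_3$. At each such point $\omega_K(k,\cdot)\ge c_2(2A)^{-n}/4$.
\end{proof}

\section{Singular integrals on rectifiable sets}

A Lipschitz curve in a metric space need not have a derivative, so the theorem of Coifman, McIntosh and Meyer \cite{CMM} does not
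apply to $k_\sigma$. The next lemma takes its place. It uses only the triangle inequality, through a telescoping argument of the kind
used by Schul \cite{Sc} to bound the curvature of regular curves.

\begin{lemma}
\label{leline}
  Suppose that each compact interval $I\subset\R$ is assigned a vector $a(I)\in[0,\infty[^3$, depending continuously on $I$. Assume that
  $a(I\cup J)\le a(I)+a(J)$ in each coordinate whenever $I$ and $J$ are adjacent, and that $|a(I)|\le L|I\cap[-2r,2r]|$.
  Let $\Phi:\R^3\to\R$ be Lipschitz with $\Phi(0)=0$, and set $w_t(x)=\Phi(a([x,x+t])/t)$. Then
  \[ \int_\R\Bigl|\int_\eps^r(w_t(x)-w_t(x-t))\,\frac{dt}t\Bigr|^2dx\le Cr\qquad\text{for all $0<\eps<r$,} \]
  where $C$ depends only on $L$ and the Lipschitz constant of $\Phi$.
\end{lemma}

\begin{proof}
Put $u(I)=a(I)/|I|$, $u_t(x)=u([x,x+t])$ and $e(t)=\|u_t\|_2^2$. Young's inequality gives $e(t)\le4L^2r$. If $I$ and $J$ are adjacent
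and $U=I\cup J$, then $(a(I)+a(J))\cdot u(U)\ge|U||u(U)|^2$. Expanding the squares we get
\[ |I||u(I)-u(U)|^2+|J||u(J)-u(U)|^2\le|I||u(I)|^2+|J||u(J)|^2-|U||u(U)|^2. \]
Let $|I|=t$ and $|J|=\lambda t$, with $J$ first on the right and then on the left of $I$, and integrate over the position of $U$. It follows that
both $\|u_t-u_{(1+\lambda)t}\|_2^2$ and $\|u_t(\cdot+\lambda t)-u_{(1+\lambda)t}\|_2^2$ are at most
\[ \bigl(e(t)-e((1+\lambda)t)\bigr)+\lambda\bigl(e(\lambda t)-e((1+\lambda)t)\bigr). \]
For $s,s'>0$ the integral of $e(st)-e(s't)$ against $dt/t$ over any compact subinterval of $]0,\infty[$ is at most
$|\log(s/s')|\sup e$. Since $\Phi$ is Lipschitz, we obtain
\[ \int_0^\infty\|w_t(\cdot+\lambda t)-w_t\|_2^2\,\frac{dt}t\le Cr\bigl(\log(1+\lambda)+\lambda\log(1+1/\lambda)\bigr). \]
The right-hand side is integrable against $\lambda^{-3/2}d\lambda$ on $]0,\infty[$. As
$\int_0^\infty|e^{i\lambda s}-1|^2\lambda^{-3/2}d\lambda$ is a positive multiple of $|s|^{1/2}$, Plancherel's theorem gives
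\[ \int_0^\infty\int_\R|t\xi|^{1/2}|\widehat{w_t}(\xi)|^2\,d\xi\,\frac{dt}t\le Cr. \]
Finally, by the Cauchy--Schwarz inequality,
\[ \Bigl|\int_\eps^r(1-e^{-it\xi})\widehat{w_t}(\xi)\,\frac{dt}t\Bigr|^2
   \le\int_0^\infty\frac{|1-e^{-it\xi}|^2}{|t\xi|^{1/2}}\,\frac{dt}t\cdot\int_0^\infty|t\xi|^{1/2}|\widehat{w_t}(\xi)|^2\,\frac{dt}t. \]
The first factor is finite and independent of $\xi\ne0$. We integrate in $\xi$ and use Plancherel's theorem again.
\end{proof}

In the next lemma functions are identified with measures by means of the Lebesgue measure $|\cdot|$.

\begin{lemma}
\label{leeucl}
  Let $X=\R^n$, with a metric $d$ such that $|x-y|\le d(x,y)\le L|x-y|$, and let $k=k_\sigma$ with $\sigma\in\Sigma$.
  \begin{itemize}
    \item[\rm(i)] $T_*$ is bounded on $L^2$, and $|\{T_*\nu>s\}|\le C\|\nu\|/s$ for all signed measures $\nu$ and all $s>0$.
    \item[\rm(ii)] If $g\in L^1$, then $T_\eps g$ converges almost everywhere as $\eps\to0$.
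    \item[\rm(iii)] If $0<|K|<\infty$, there is $h$ such that $0\le h\le1_K$, $\int h>0$ and $T_*h$ is bounded on $\R^n$.
  \end{itemize}
\end{lemma}

\begin{proof}
(i) As $k$ is antisymmetric, by the $T(1)$ theorem (\cite{DJ}, \cite[Section 4.3]{Gr}) the operators with Euclidean truncations are
uniformly bounded on $L^2$ provided that
\begin{equation}
\label{T1}
  \int_{|x-x_0|<r}\Bigl|\int_{\eps<|x-y|<r}k(x,y)\,dy\Bigr|^2dx\le Cr^n\qquad\text{for all $x_0$ and $0<\eps<r$.}
\end{equation}
The rest of (i) is then standard Calder\'on--Zygmund theory, since the two ways to truncate differ by at most a multiple of the
Hardy--Littlewood maximal function $\mathcal M$. In polar coordinates the inner integral in \eqref{T1} is
\[ \frac12\int_{S^{n-1}}\int_\eps^r\bigl(t^nk(x,x+tv)-t^nk(x-tv,x)\bigr)\,\frac{dt}t\,dv. \]
Fix $v$ and a line in direction $v$. Identify the line with $\R$ so that $0$ is its point nearest to $x_0$, and let $\pi$ be the nearest
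point retraction onto $[-2r,2r]$. Put
\[ a([y,z])=\bigl(\sigma(\pi y,\pi z),\,\sigma(\pi z,\pi y),\,d(\pi y,\pi z)\bigr), \]
and let $\Phi$ be a Lipschitz function with $\Phi(0)=0$ which equals $(a_1-a_2)a_3^{-n-1}$ on $[0,L]^2\times[1,L]$.
For $x\in[-r,r]$ and $t<r$ the integrand above is $w_t(x)-w_t(x-t)$. So Lemma~\ref{leline}, Fubini's theorem and Minkowski's inequality
give \eqref{T1}. Let $T$ be a weak limit of the operators with Euclidean truncations. It is antisymmetric and of weak type $(1,1)$.

(ii) We first show that for almost every $x$ there is a function $p_x$ such that
\begin{equation}
\label{diff}
  \lim_{r\to0}r^{-1}\sigma(x+ry,x+rz)=p_x(y-z)\qquad\text{for all $y,z$.}
\end{equation}
For symmetric $\sigma$ this is Kirchheim's theorem \cite{Ki}, and we follow its proof in \cite{AK}. Let $(z_i)$ be dense and
$f_i=\sigma(\cdot,z_i)$, so that $\sigma(y,z)=\sup_i(f_i(y)-f_i(z))$. Put $p_x(v)=\sup_i\nabla f_i(x)\cdot v$. Where all the $f_i$ are
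differentiable, the lower limit in \eqref{diff} is at least $p_x(y-z)$. On the other hand, for fixed $v$, almost all $w$ and all $r$ we have
$\sigma(w+rv,w)\le\int_0^rp_{w+tv}(v)\,dt$. Average this over the points $w$ with $|w-x-rz|<\beta r$. If $x$ is a Lebesgue point of
$w\mapsto p_w(v)$, we find that the upper limit in \eqref{diff}, for $y=z+v$, is at most $p_x(v)+2L\beta$. Now let $\beta\to0$ and let $v$
range over a countable dense set. This proves \eqref{diff}. The same applies to $d$, with a norm $q_x$ in place of $p_x$. Consequently
\begin{equation}
\label{blow}
  r^nk(x+ry,x+rz)\to\kappa(y-z)\quad\text{for $y\ne z$},\qquad\text{where }\kappa(v)=\frac{p_x(v)-p_x(-v)}{q_x(v)^{n+1}}.
\end{equation}

By (i) it suffices to treat $g\in C^1_c$. Subtracting $g(x)$ from $g$ on a large ball $B_0$, we are left with showing that
$T_\eps1_{B_0}$ converges almost everywhere in $B_0$. We argue as in \cite{MV}. Let $B\subset B_0$ be the Euclidean ball with center $x$ and radius $r$.
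By antisymmetry $\int_BT1_B=0$, and so
\begin{align*}
  \frac1{|B|}\int_BT1_{B_0}-T_r1_{B_0}(x)
  ={}&\frac1{|B|}\int_B\int_{B_0\setminus B}(k(y,z)-k(x,z))\,dz\,dy\\
  &+\int\bigl(1_{\{|x-z|>r\}}-1_{\{d(x,z)>r\}}\bigr)k(x,z)\,dz.
\end{align*}
Rescale $B$ to the unit ball $U$. The first integrand is then bounded by $C|y-z|^{-n}$ for $|z|\le2L$ and by $C|z|^{-n-1}$ for $|z|>2L$. The second
is bounded and supported in $U$. By \eqref{blow} and dominated convergence, for almost every $x$ the right-hand side tends to
\[ \frac1{|U|}\int_U\int_{\R^n\setminus U}(\kappa(y-z)-\kappa(-z))\,dz\,dy+\int\bigl(1_{\{|z|>1\}}-1_{\{q_x(z)>1\}}\bigr)\kappa(-z)\,dz. \]
This is zero because $\kappa$ is odd. Now (ii) follows from Lebesgue's differentiation theorem applied to $T1_{B_0}$.

(iii) We use the usual dualization of the weak type inequality (see \cite{Ch}). Let $C_1$ be the weak type constant of $T$, and let $\mathcal F$ be the
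set of functions $h$ with $0\le h\le1_K$ and $\int h\ge|K|/2$. The set $T\mathcal F$ is convex and weakly compact in $L^2$. Suppose that it does not meet the
closed convex set $\{\,u\in L^2:|u|\le2C_1\,\}$. By the Hahn--Banach theorem there is $g\in L^2$ with
\[ \int g\,Th>2C_1\|g\|_1\qquad\text{for all $h\in\mathcal F$.} \]
In particular $g\in L^1$. The indicator function $h$ of $K\cap\{|Tg|\le2C_1\|g\|_1/|K|\}$ belongs to $\mathcal F$, and
$\int g\,Th=-\int h\,Tg\le2C_1\|g\|_1$, a contradiction. So $|Th|\le2C_1$ almost everywhere for some $h\in\mathcal F$. Cotlar's inequality
$T_*h\le C\mathcal M(Th)+C\mathcal Mh$, which holds at every point, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propr}]
Identify $K$ with a subset of $\R^n$ in such a way that $|x-y|\le d(x,y)\le L|x-y|$ on $K$. Then $\Hn|_K$ is comparable to Lebesgue measure on $K$.
For $z\in K$ extend $d(\cdot,z)$ from $K$ to an $L$-Lipschitz function $u_z$ on $\R^n$, and set
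\[ \tilde d(x,y)=\max\Bigl\{|x-y|,\ \sup_{z\in K}|u_z(x)-u_z(y)|\Bigr\}. \]
Next extend $\sigma(\cdot,z)$ from $K$ to a function $v_z$ which is $1$-Lipschitz for $\tilde d$, and set
$\tilde\sigma(x,y)=\sup_{z\in K}(v_z(x)-v_z(y))_+$. On $K^2$ these functions agree with $d$ and $\sigma$. Lemma~\ref{leeucl} applies to the
corresponding kernel $\tilde k$ and operators $\tilde T_\eps$. Its part (iii) and \eqref{maxpr} show that $K$ is not removable.

We claim that every signed measure $\nu$ on $X$ satisfies
\begin{equation}
\label{weaktype}
  |\{\,x\in K\,:\,T_*\nu(x)>s\,\}|\le C\|\nu\|/s.
\end{equation}
By Lemma~\ref{leeucl}~(i) we may assume that $\nu$ is positive and $\nu(K)=0$. For $y\notin K$ put $t=d(y,K)$, and choose measurably $y'\in K$ with
$d(y,y')\le2t$. Let $\lambda_y$ be the normalized Lebesgue measure on the Euclidean ball with center $y'$ and radius $t$, and let
$\tilde\nu=\int\lambda_y\,d\nu(y)$. Let $x\in K$ and let $z$ lie in this ball. Replacing $y$ by $z$ changes each of $d(x,y)$, $\sigma(x,y)$ and
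$\sigma(y,x)$ by at most $3Lt$. If $d(x,y)\ge10Lt$, it follows that $|k(x,y)-\tilde k(x,z)|\le Ct\,d(x,y)^{-n-1}$, and that $\eps$ can lie between
$d(x,y)$ and $\tilde d(x,z)$ only when $\eps/2\le d(x,y)\le2\eps$. Since always $d(x,y)\ge t$, we get
\[ \bigl|k(x,y)1_{\{d(x,y)>\eps\}}-\tilde T_\eps\lambda_y(x)\bigr|\le H_y(x)+C\eps^{-n}1_{\{d(x,y)\le2\eps\}}, \]
where
\[ H_y(x)=Ct\,d(x,y)^{-n-1}+1_{\{d(x,y)<10Lt\}}\tilde T_*\lambda_y(x). \]
As $d(x,y)\ge\max\{t,|x-y'|/3\}$ and $\tilde T_*$ is bounded on $L^2$, we have $\int_KH_y(x)\,dx\le C$. Moreover
\[ T_*\nu(x)\le\tilde T_*\tilde\nu(x)+\int H_y(x)\,d\nu(y)+C\sup_{r>0}r^{-n}\nu(B(x,r)). \]
The three terms satisfy \eqref{weaktype} by Lemma~\ref{leeucl}~(i), Chebyshev's inequality and the $5r$-covering lemma, respectively. This proves the claim.

Now write a given $\nu$ as the sum of its absolutely continuous and singular parts with respect to $\Hn|_K$. Lemma~\ref{leeucl}~(ii) applies to the first.
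The second is the sum of a measure of arbitrarily small norm and a measure carried by a closed set $Z$ with $\Hn(K\cap Z)=0$. For the latter the integral
converges absolutely at all points of $K\setminus Z$. So \eqref{weaktype} gives convergence almost everywhere on $K$.
\end{proof}

\section{Two examples}

\begin{proof}[Proof of Theorem~\ref{thm3}~{\rm(i)}]
Let $N_j=16^jN_0$ for $j\ge1$, where the integer $N_0$ is large depending on $n$. Put $r_1=1$ and $r_{j+1}=2^{-N_j/n}r_j$, so that $r_{j+1}\le r_j/N_j$.
Let $E=\prod_j\{0,1\}^{N_j}$ with the metric
\[ d(x,y)^2=\sum_jr_j^2\,h_j(x,y), \]
where $h_j(x,y)$ is the proportion of the $N_j$ digits in which $x_j$ and $y_j$ differ. This space is compact and isometric to a subset of $\ell^2$.
Let $\mu$ be the product of the uniform probability measures. A \emph{cylinder of level $j$} is obtained by fixing $x_1,\dots,x_{j-1}$. It has measure $r_j^n$
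and diameter at most $2r_j$, and its distance from the other cylinders of level $j$ is at least $r_j$. By Hoeffding's inequality, for each $x$ the
$\mu$-probability that $h_j(x,y)\le1/4$ is at most $e^{-N_j/8}$.

Let $r_{j+1}\le r<r_j$ and $t=r/r_j$. If $t^2<1/N_j$, then $\mu(B(x,r))\le r_{j+1}^n\le r^n$. If $1/N_j\le t^2\le1/4$, then
$\mu(B(x,r))\le r_j^ne^{-N_j/8}\le r^n$. If $t>1/2$, then $\mu(B(x,r))\le r_j^n\le(2r)^n$. Together with the coverings by cylinders, this shows that $\mu$ is
comparable to $\Hn|_E$ and that $E$ is upper regular. For $r=r_j/(2\sqrt{N_j})$ we have $r^{-n}\mu(B(x,r))\le(4N_j)^{n/2}2^{-N_j}\to0$. So the lower density of
$E$ vanishes everywhere, and $E$ is purely unrectifiable by \cite{Ki}.

Let $k$ be a kernel, let $Q$ be a cylinder of level $j$, and write $N=N_j$. Take a Lipschitz function $\chi:[0,\infty[\to[0,1]$ which vanishes on $[0,1/4]$ and equals
$1$ on $[1/2,\infty[$. Consider
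\[ u(x,y)=r_j^n\,k(x,y)\,\chi(d(x,y)/r_j) \]
as a random variable on $Q^2$ with the normalized product measure. It has mean zero, by antisymmetry, and it is $(C/r_j)$-Lipschitz in each variable.
With $H=h_j(x,x')+h_j(y,y')$ we thus have
\[ |u(x,y)-u(x',y')|\le C\sqrt H+C/N\le CN^{-1/4}+CN^{1/4}H. \]
The function $v(x,y)=\inf_{x',y'\in Q}(u(x',y')+CN^{1/4}H)$ therefore differs from $u$ by at most $CN^{-1/4}$. It depends only on the $2N$ digits of $x_j$ and $y_j$,
and changing one digit changes it by at most $CN^{-3/4}$. By the Efron--Stein inequality its variance is at most $CN^{-1/2}$. Hence the mean of $u^2$ is at most
$CN^{-1/2}$. We have $u=r_j^nk$ where $h_j\ge1/4$, and $|r_j^nk|\le CN^{n/2}$ where $h_j>0$. As $\mu(Q)=r_j^n$, it follows that
\[ \iint_{\{(x,y)\in Q^2\,:\,x_j\ne y_j\}}k(x,y)^2\,d\mu(x)\,d\mu(y)\le CN^{-1/2}+CN^ne^{-N/8}\le CN^{-1/2}. \]
Restrict $|k|$ to the pairs which first differ in the $j$th coordinate. The resulting operator is an orthogonal sum, over the cylinders of level $j$, of operators of
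Hilbert--Schmidt norm at most $CN_j^{-1/4}$. Since $\sum_jN_j^{-1/4}<\infty$, the operator defined by $|k|$ is bounded on $L^2(\mu)$.

In particular $\int|k(x,y)|\,d\mu(y)$ is bounded on some compact set $G\subset E$ of positive measure. By \eqref{maxpr}, $T_*(\mu|_G)$ is bounded on $\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}~{\rm(ii)}]
Let $\|\cdot\|$ be the Kor\'anyi norm, $\nabla$ the left invariant horizontal gradient, and $\mathcal L=\nabla^*\nabla$. The measure $\mathcal H^4$ is a Haar measure, and
$\He$ is purely unrectifiable by \cite{AK}. For $0<\eps<r$ set
\[ Su(x)=\int_{\eps<\|y\|<r}\frac{u(x)-u(xy)}{\|y\|^5}\,dy. \]
This is a bounded self-adjoint operator on $L^2$. It commutes with $e^{-t\mathcal L}$, because the norm and the heat kernel are invariant under rotations about the
vertical axis, and convolution of such functions is commutative \cite{HR}. Moreover
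\[ 0\le\langle Su,u\rangle\le C\int\frac{\min\{\|u\|_2^2,\|y\|^2\|\nabla u\|_2^2\}}{\|y\|^5}\,dy\le C\|u\|_2\|\nabla u\|_2. \]
So $S$ has norm at most $C2^j$ on the spectral subspace where $4^j\le\mathcal L<4^{j+1}$. Summing over $j$ we get $\|Su\|_2\le C\|\nabla u\|_2$, with $C$ independent of
$\eps$ and $r$.

Let $f$ be $1$-Lipschitz. Apply this to $u=(f-f(x_0))\phi$, where $\phi$ is $(1/r)$-Lipschitz, equals $1$ on $B(x_0,2r)$ and vanishes outside $B(x_0,3r)$. We obtain the
analogue of \eqref{T1} for $k^f$. The $T(1)$ theorem, the weak type inequality and Cotlar's inequality hold in spaces of homogeneous type \cite{Ch}. The proof of
Lemma~\ref{leeucl}~(iii) therefore applies to any compact set $K\subset E$ of positive measure, and shows that $E$ is not removable for $k^f$.
\end{proof}

\end{document}
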